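\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weights and order units of $C^*$-Segal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Segal algebra in an arbitrary $C^*$-algebra $C$ is boundedly directed if and only if its approximate ideal
is given by a weighted supremum norm over the primitive ideal space of $C$. We then classify all Segal algebras in $C$
with an order unit, assuming neither self-adjointness nor any condition on the norm. They exist precisely when $C$ is
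$\sigma$-unital and locally unital. A connectivity condition on the primitive ideal space decides whether all of them
come from central weights.
\end{abstract}

\section{Introduction}

\noindent
A \emph{$C^*$-Segal algebra} is a Banach algebra $A$ which sits continuously in a $C^*$-algebra $C$ as a dense ideal.
Banach algebras which are ideals in other Banach algebras were studied by Barnes~\cite{B}. For commutative $C$,
Arhippainen and Kauppi~\cite{AK} developed a representation theory based on Nachbin algebras, that is, algebras of
continuous functions with a weighted supremum norm. The noncommutative order theory is due to Kauppi and
Mathieu~\cite{KM}. Their main result \cite[Theorem~3.12]{KM} concerns a self-adjoint $A$ with an order unit $u$ whose norm,
on self-adjoint elements, is the order unit norm. It states that $A=u^{1/2}Du^{1/2}$ for a self-adjoint space $D$ between
$C$ and its multiplier algebra $M(C)$. They also describe a class of algebras with a central weight, the weighted
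$C^*$-algebras \cite[Theorem~3.19]{KM}. The subject was continued by Kauppi and Mattas~\cite{KMa}; we have not had access to
the text of that sequel, and our comparisons are with~\cite{KM}.

The theorem of Kauppi and Mathieu starts from a given pair $(A,u)$ and leaves open which $C$, $u$ and $D$ occur.
We answer these questions completely, and we weaken the hypotheses in two stages. First, self-adjointness and the
condition on the norm are removed. Second, the order unit is replaced by the requirement that finite sets of positive
elements in the unit ball have uniformly bounded upper bounds. This weaker condition already produces a representation of
Nachbin type, in the spirit of Kakutani's theorem on abstract $M$-spaces. The weight is a scalar function on the
primitive ideal space of $C$. In general it is only semicontinuous, and even in the presence of an order unit it need not be equivalent
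to a continuous function. Thus the centre of $M(C)$ does not suffice to describe these algebras.

Section~\ref{sec:weights} introduces weights and relates them to multipliers. Along the way we prove that the approximate
ideal of every $C^*$-Segal algebra is self-adjoint (Lemma~\ref{lem:E}), which settles a point left open in
\cite[before Proposition~3.6]{KM}. The main results are in Section~\ref{sec:order}. Theorem~\ref{thm:directed} is the
representation theorem, with the best constant. Theorem~\ref{thm:unit} extends the theorem of Kauppi and Mathieu to
arbitrary order units, including those in the multiplier module. Theorem~\ref{thm:class} gives the existence criterion and
the classification. Finally, Theorem~\ref{thm:central} uses Somerset's graph structure on the primitive ideal
space~\cite{S} to determine exactly when central weights suffice.

\section{Weights on the primitive ideal space}\label{sec:weights}

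\noindent
This section attaches a weight to every $C^*$-Segal algebra and identifies the weights which come from a single multiplier.

\subsection{Notation and basic definitions}

\noindent
Throughout, $C$ is a non-zero $C^*$-algebra with norm $\|\cdot\|$ and primitive ideal space $X$, and $1$ is the identity of
$M(C)$. Compact sets are not assumed to be Hausdorff or closed. For each $P\in X$ fix an irreducible representation with
kernel $P$, extend it to $M(C)$, and write $m(P)$ for the image of $m\in M(C)$. We use the following standard facts;
see~\cite{P}.

Equalities and inequalities in $M(C)$ can be checked pointwise on $X$. The function $P\mapsto\|m(P)\|$ is lower
semicontinuous, and $\{P:\|c(P)\|\ge\eps\}$ is compact for $c\in C$ and $\eps>0$. The centre of $M(C)$ is the algebra of bounded
continuous functions on $X$ (the Dauns--Hofmann theorem). In an irreducible representation, the unitaries of $C+\CC1$ act
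transitively on the unit vectors (Kadison's transitivity theorem).

Let $C_c$ be the ideal of those $c\in C$ which vanish outside a compact subset of $X$. If $c=s|c|$ is the polar decomposition of
$c\in C$ in $C^{**}$, the \emph{truncations} of $c$ are
\[
c_\eps:=s(|c|-\eps)_+\qquad(\eps>0).
\]
They lie in $C_c$ and in the Pedersen ideal, hence in every dense ideal of $C$ \cite[Section~5.6]{P}. Moreover,
\begin{equation}\label{eq:trunc}
\|(c-c_\eps)(P)\|=\min\{\eps,\|c(P)\|\}\qquad(P\in X).
\end{equation}

A \emph{Segal algebra in $C$} is a Banach algebra $(A,\|\cdot\|_A)$ which is a dense ideal of $C$, with continuous inclusion.
We allow $A=C$. By the closed graph theorem, any inclusion between Banach spaces continuously embedded in $M(C)$ is continuous.
In particular, the set $A$ determines its norm up to equivalence.

Since $A$ is a Banach $C$-bimodule \cite[Theorem~2.3]{B}, the supremum of $\|xay\|_A$ over contractions $x,y\in C+\CC1$ is an
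equivalent algebra norm. Unless another norm is specified, we therefore assume that
\begin{equation}\label{eq:module}
\|xay\|_A\le\|x\|\,\|a\|_A\,\|y\|\qquad(a\in A,\ x,y\in C+\CC1).
\end{equation}
This convention affects only the numerical constants in our results.

\subsection{The approximate ideal}

\noindent
The \emph{approximate ideal} of $A$ is $E_A:=AC=CA$. It is closed in $A$ and is itself a Segal algebra in $C$
\cite[Lemma~2.16]{KM}. The \emph{multiplier module} of \cite{KM} is
\[
M_C(A):=\{m\in M(C): mC+Cm\subseteq A\}.
\]
As $C=C^2$, we have $A\subseteq M_C(A)=M_C(E_A)$. By density, $C$ has an approximate identity $(e_\lambda)$ of contractions
belonging to $A$, and $\|e_\lambda a-a\|_A\to0$ for $a\in E_A$.

Part (ii) below adapts the classical polar decomposition argument for operator ideals.

\begin{lemma}\label{lem:E}
Let $A$ be a Segal algebra in $C$, and let $a\in E_A$. Then:
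\begin{enumerate}
\item[\rm(i)] $\|a-a_\eps\|_A\to0$ as $\eps\to0$;
\item[\rm(ii)] $a^*$ and $|a|$ belong to $E_A$, and $\|a^*\|_A=\|\,|a|\,\|_A=\|a\|_A$;
\item[\rm(iii)] if $b_n\in A$, $\|b_n\|_A\le\gamma$ and $\|b_n-a\|\to0$, then $\|a\|_A\le\gamma$.
\end{enumerate}
In particular, $E_A$ and $M_C(A)$ are self-adjoint.
\end{lemma}

\begin{proof}
(i) We have $a-a_\eps=ay$ for a contraction $y\in C+\CC1$. Hence
\[
\|a-a_\eps\|_A\le\|(a-e_\lambda a)y\|_A+\|e_\lambda(a-a_\eps)\|_A\le\|a-e_\lambda a\|_A+\eps\|e_\lambda\|_A.
\]
Choose first $\lambda$ and then $\eps$.

(ii) Write $a=s|a|$. Let $f$ be a real continuous function vanishing on some interval $[0,\delta]$, $\delta>0$. Put
$b=sf(|a|)$, $b'=f(|a|)$ and $x=s\min\{1,|a|/\delta\}$. Then $b'\in E_A$, the element $x$ is a contraction in $C$, and
\[
b=xb',\qquad b'=x^*b,\qquad b^*=b'x^*,\qquad b'=b^*x.
\]
So $b$, $b'$ and $b^*$ lie in $E_A$ and have the same norm there. Apply this to the truncations of $a$ and their differences.
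By (i), the nets $(|a_\eps|)$ and $((a_\eps)^*)$ are Cauchy in $E_A$. Their limits must be $|a|$ and $a^*$, and the equality of norms
passes to the limit.

(iii) As $e_\lambda\in A$, we have $\|e_\lambda a\|_A=\lim_n\|e_\lambda b_n\|_A\le\gamma$. Now take the limit in $\lambda$.
\end{proof}

\subsection{Weighted ideals}

\begin{definition}
A \emph{weight} is an upper semicontinuous function $w\colon X\to(0,\infty)$ with $\inf w>0$. Two weights are \emph{equivalent},
written $w\asymp w'$, if $w/w'$ and $w'/w$ are bounded. A weight $w$ is
\begin{enumerate}
\item[(i)] \emph{moderate} if there is a constant $K$ such that every point has a neighbourhood $U$ with $\sup_Uw\le K\inf_Uw$;
\item[(ii)] \emph{proper} if each set $\{w\le t\}$ is contained in a compact set.
\end{enumerate}
We put
\[
\|m\|_w:=\sup_{P\in X}w(P)\|m(P)\|,\qquad C_b^w:=\{m\in M(C):\|m\|_w<\infty\},
\]
and let $C_0^w$ be the closure of $C_c$ in the Banach space $C_b^w$.
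\end{definition}

Weights are bounded on compact sets, so indeed $C_c\subseteq C_b^w$. Being moderate and being proper are invariant under equivalence.
From $\|m(c-c_\eps)\|_w\le\eps\|m\|_w$ and the analogous estimate on the other side we obtain
\begin{equation}\label{eq:absorb}
C_b^w\,C+C\,C_b^w\subseteq C_0^w\subseteq C.
\end{equation}
Thus $C_0^w$, under a multiple of $\|\cdot\|_w$, is a Segal algebra in $C$. If $c\in C_c$, then $\|c-c_\eps\|_w\to0$ by
\eqref{eq:trunc}. Hence the truncations are dense in $C_0^w$.

\begin{definition}
The \emph{canonical weight} $w_A$ of a Segal algebra $A$ in $C$ is given by
\[
w_A(P)^{-1}:=\sup\{\|a(P)\|: a\in E_A,\ \|a\|_A\le1\}.
\]
\end{definition}

The right-hand side is bounded, strictly positive and lower semicontinuous, so $w_A$ is a weight. Equivalent norms give equivalent
weights. By Lemma~\ref{lem:E}(ii), it suffices to take the supremum over
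\[
B_A:=\{a\in E_A: a\ge0,\ \|a\|_A\le1\}.
\]
The definition and Lemma~\ref{lem:E}(i) give
\begin{equation}\label{eq:canon}
\|a\|_{w_A}\le\|a\|_A\quad(a\in E_A),\qquad E_A\subseteq C_0^{w_A}.
\end{equation}

\begin{lemma}\label{lem:sandwich}
Let $w$ be a weight and $A$ a Segal algebra with $C_0^w\subseteq A\subseteq C_b^w$. Then $E_A=C_0^w$, $M_C(A)=C_b^w$ and
$w_A\asymp w$. In particular, $C_0^w=C_0^{w'}$ if and only if $w\asymp w'$.
\end{lemma}

\begin{proof}
By \eqref{eq:absorb}, $E_A\subseteq C_0^w$ and $C_b^w\subseteq M_C(A)$. The continuous inclusion $C_0^w\to A$ sends the truncations into
the closed subspace $E_A$. Hence $E_A=C_0^w$, with equivalent norms.

If $m\in M_C(A)$, the closed graph theorem gives $\mu$ with $\|mc\|_w\le\mu\|c\|$ for $c\in C$. Since $e_\lambda(P)\to1$ strongly for
each $P$, it follows that $\|m\|_w\le\mu$.

For $w_A\asymp w$ it is enough to check that
\[
\sup\{\|c(P)\|: c\in C_0^w,\ \|c\|_w\le1\}=w(P)^{-1}.
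\]
The inequality $\le$ is clear. If $t>w(P)$, the closed ideal corresponding to the open set $\{w<t\}$ contains an element $c$ with
$\|c\|=\|c(P)\|=1$. For $0<\eps<1$ we have $\|c_\eps\|_w\le t$ and $\|c_\eps(P)\|=1-\eps$, which gives the other inequality.
\end{proof}

\subsection{Balanced multipliers}

\begin{definition}
We call $u\in M(C)_+$ \emph{balanced} if $u(P)\ne0$ for every $P$ and there is a constant $\kappa$ such that
\[
\|u(P)\|\,1\le\kappa\,u(P)\qquad(P\in X).
\]
In this case we put $w_u(P):=\|u(P)\|^{-1}$.
\end{definition}

\begin{lemma}\label{lem:balanced}
Let $u$ be balanced, and put $v=u^{1/2}$ and $w=w_u$. Then:
\begin{enumerate}
\item[\rm(i)] $w$ is a moderate weight;
\item[\rm(ii)] each of the maps $m\mapsto vmv$, $m\mapsto um$ and $m\mapsto mu$ is a Banach space isomorphism of $M(C)$ onto $C_b^w$
which takes $C$ onto $C_0^w$;
\item[\rm(iii)] for self-adjoint $m\in M(C)$ and $l>0$, one has $-lu\le vmv\le lu$ if and only if $\|m\|\le l$.
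\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\|u(Q)\|$ is bounded and lower semicontinuous, so $w$ is a weight. The least spectral value of $u(Q)$ is
$\rho(Q)=\|u\|-\|(\|u\|1-u)(Q)\|$, which is strictly positive and upper semicontinuous. For all $Q$ near $P$, therefore,
\[
\tfrac12\|u(P)\|<\|u(Q)\|\le\kappa\rho(Q)<2\kappa\rho(P)\le2\kappa\|u(P)\|.
\]

(ii) Let $T(m)=u^smu^{1-s}$, where $s\in\{0,\frac12,1\}$. Pointwise estimates give
\[
\|T(m)\|_w\le\|m\|\le\kappa\|T(m)\|_w.
\]
For $m\in C_b^w$ put $n_k=f_k(u)^s\,m\,f_k(u)^{1-s}$, where $f_k(t)=1/\max\{t,1/k\}$. Then $\|n_k\|\le\kappa\|m\|_w$.
On any compact set, $u(P)\ge(\kappa w(P))^{-1}1$ is uniformly bounded below. So on that set $n_k(P)=u(P)^{-s}m(P)u(P)^{s-1}$ for all large $k$.
Consequently $(n_kc)$ and $(cn_k)$ are eventually constant for $c\in C_c$, and $(n_k)$ converges strictly to some $n\in M(C)$ with
$T(n)=m$. If $m\in C_c$, then $n=n_k\in C_c$ for large $k$. Thus $T$ is onto and $T(C_c)=C_c$, whence $T(C)=C_0^w$.

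(iii) Each $v(P)$ is invertible, so the inequalities are equivalent to $-l1\le m\le l1$.
\end{proof}

\begin{remark}
The relation $uC=Cu$ was found in \cite[Corollary~3.14]{KM} for the order units considered there. For $u\in M(C)_+$ with $uC$ dense in $C$,
it holds if and only if $u$ is balanced. One direction is Lemma~\ref{lem:balanced}(ii). For the other, density implies that
$cu=uc'$ determines $c'$ uniquely, and the closed graph theorem gives $\|c'\|\le\kappa\|c\|$ for some $\kappa$. Taking adjoints, we get
$\|u(P)c(P)\xi\|\le\kappa\|c\|\|u(P)\xi\|$ for all $c\in C$ and all vectors $\xi$. By irreducibility, $\|u(P)\|\le\kappa\|u(P)\xi\|$ for every
unit vector $\xi$. Finally, $u(P)\neq0$ by density.
\end{remark}

The next result is a version of the Dauns--Hofmann theorem for moderate weights. Its proof uses the noncommutative Tietze theorem
\cite[Proposition~6.8]{L}: if $C$ is $\sigma$-unital and $I$ is a closed ideal, then $M(C)\to M(C/I)$ is surjective.

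\begin{proposition}\label{prop:realize}
If $C$ is $\sigma$-unital, the following conditions are equivalent for a weight $w$:
\begin{enumerate}
\item[\rm(a)] $w$ is moderate;
\item[\rm(b)] $w\asymp w_u$ for some balanced $u\in M(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(b) $\Rightarrow$ (a) is Lemma~\ref{lem:balanced}(i).

(a) $\Rightarrow$ (b) We may assume $w\ge1$. Let $K$ be a constant as in the definition of a moderate weight, and fix $R>\max\{K,2\}$. The sets
\begin{equation}\label{eq:FG}
F_j=\overline{\{w\le R^j\}},\qquad G_j=\{w\ge R^{j+1}\}\qquad(j\ge0)
\end{equation}
are closed. Since $w\le KR^j$ on $F_j$, we have $F_j\cap G_j=\emptyset$. The characteristic function of $F_j$ is thus a central multiplier of the quotient
of $C$ with primitive ideal space $F_j\cup G_j$. Lift it to $z_j\in M(C)$ with $0\le z_j\le1$, so that $z_j=1$ on $F_j$ and $z_j=0$ on $G_j$. Put
\[
u=\sum_{j\ge0}R^{-j}z_j.
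\]
If $R^k\le w(P)<R^{k+1}$, then $z_j(P)=0$ for $j<k$ and $z_{k+1}(P)=1$. Hence $R^{-k-1}1\le u(P)\le2R^{-k}1$, which proves (b).
\end{proof}

\section{Order structure of $C^*$-Segal algebras}\label{sec:order}

\noindent
We now translate order properties of $A$ into properties of $w_A$. All subspaces of $M(C)$ carry the inherited order, and
$A_+=A\cap C_+$.

\subsection{Boundedly directed algebras}

\noindent
The following is a variant of a familiar directedness condition for ordered Banach spaces; see~\cite{AE}.

\begin{definition}
Let $\gamma(A)\in[0,\infty]$ be the infimum of those $\gamma>0$ for which every finite subset of $B_A$ has an upper bound $b\in A_+$ with
$\|b\|_A\le\gamma$. We call $A$ \emph{boundedly directed} if $\gamma(A)<\infty$.
\end{definition}

\begin{theorem}\label{thm:directed}
Let $A$ be a Segal algebra in an arbitrary $C^*$-algebra $C$. The following conditions are equivalent:
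\begin{enumerate}
\item[\rm(a)] $A$ is boundedly directed;
\item[\rm(b)] $C_0^w\subseteq A\subseteq C_b^w$ for some weight $w$.
\end{enumerate}
In this case $w\asymp w_A$, $E_A=C_0^w$, $M_C(A)=C_b^w$, and
\begin{equation}\label{eq:sharp}
\|a\|_{w_A}\le\|a\|_A\le\gamma(A)\,\|a\|_{w_A}\qquad(a\in E_A).
\end{equation}
For each such $A$, the constant $\gamma(A)$ is the smallest possible.
\end{theorem}

We shall use a theorem of Murray and von Neumann \cite[Theorem~7.2.12]{KR}. Let $N$ be a von Neumann algebra, let $\zeta,\eta$ be vectors,
and let square brackets denote closed linear spans. If the projections onto $[N\zeta]$ and $[N\eta]$ are equivalent in $N'$, then those onto $[N'\zeta]$ and
$[N'\eta]$ are equivalent in $N$.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
(a) $\Rightarrow$ (b) Put $w=w_A$, fix $\gamma>\gamma(A)$, and let
\[
S=\{b\in A_+:\|b\|_A\le\gamma\}.
\]
Fix also $c\in C_+$ with $\|c\|_w\le1$, and $0<\theta<1$. Call a positive functional $\psi$ on $C$ \emph{good} if $\psi(a)\ge\theta\psi(c)$
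for some $a\in B_A$. There are four steps.

\smallskip
Step 1. \emph{Every non-zero positive functional $\phi$ dominates a non-zero good one.}
Let $(\pi,H,\xi)$ be the GNS triple of $\phi$, and put $N=\pi(C)''$ and $t=\|\pi(c)\|$. If $t=0$, then $\phi$ is good. Otherwise there is
$P\supseteq\ker\pi$ with
\[
w(P)^{-1}\ge\|c(P)\|>\theta t.
\]
By the definition of $w_A$, some $a\in B_A$ satisfies $\|\pi(a)\|\ge\|a(P)\|>\theta t$. Choose $r$ with $\theta t<r<\|\pi(a)\|$. Let $p\in N$ be the
spectral projection of $\pi(a)$ for $[r,\infty)$, and take $0\ne\eta\in pH$.

Let $q\in N'$ be the projection onto $[N\eta]$, and put $\zeta=q\xi$. Since $\xi$ is cyclic, $[N\zeta]=[N\eta]$. In particular, $\zeta\ne0$.
The theorem just quoted provides a partial isometry $s\in N$ which maps $[N'\zeta]$ isometrically onto $[N'\eta]\subseteq pH$. Hence
$\langle\pi(a)s\zeta,s\zeta\rangle\ge r\|\zeta\|^2$. By Kaplansky's density theorem, there is a contraction $x\in C$ with
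\[
\langle\pi(x^*ax)\zeta,\zeta\rangle>\theta t\|\zeta\|^2\ge\theta\langle\pi(c)\zeta,\zeta\rangle.
\]
As $x^*ax\in B_A$, the non-zero functional $\psi=\langle\pi(\cdot)\zeta,\zeta\rangle$ is good. It satisfies $\psi\le\phi$ because $q\in N'$.

\smallskip
Step 2. \emph{Every positive functional $\phi$ satisfies $\phi(c)\le\sup_{b\in S}\phi(b)$.}
Put $\phi_1=\phi$. Given $\phi_n$, let $\sigma_n$ be the supremum of the norms of the good functionals dominated by $\phi_n$. Choose such a functional
$\psi_n$ with $\|\psi_n\|\ge\sigma_n/2$, and put $\phi_{n+1}=\phi_n-\psi_n$. Since $\sum\|\psi_n\|\le\|\phi\|$, we have $\sigma_n\to0$.
Hence the positive functional $\phi-\sum\psi_n$ dominates no non-zero good functional. By Step~1, $\phi=\sum\psi_n$.

Choose $a_n\in B_A$ with $\psi_n(a_n)\ge\theta\psi_n(c)$. For every $k$ there is $b\in S$ dominating $a_1,\dots,a_k$, and then
\[
\phi(b)\ge\sum_{n\le k}\psi_n(b)\ge\sum_{n\le k}\psi_n(a_n)\ge\theta\sum_{n\le k}\psi_n(c).
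\]
Thus $\sup_S\phi\ge\theta\phi(c)$, and $\theta<1$ was arbitrary.

\smallskip
Step 3. \emph{$c$ lies in the closure of $S$ in $C$.}
The set $S-C_+$ is convex, and a bounded hermitian functional which is bounded above on it is positive. By Step~2 and the Hahn--Banach theorem,
$c$ lies in the closure of $S-C_+$. So for $\eps>0$ there is $b\in S$ with $c\le b+\eps1$. The element $x=(b+\eps1)^{-1/2}c^{1/2}$ is a
contraction in $C$, and $c=x^*bx+\eps x^*x$. Hence $x^*bx\in S$ and $\|c-x^*bx\|\le\eps$.

\smallskip
Step 4. \emph{Conclusion.}
Let $a\in E_A$ with $\|a\|_w\le1$. Step~3 for $c=|a|$, together with Lemma~\ref{lem:E}(ii) and (iii), gives $\|a\|_A\le\gamma$. With
\eqref{eq:canon}, this proves \eqref{eq:sharp}. So $E_A$ is a closed subspace of $C_0^w$ containing all truncations, and therefore $E_A=C_0^w$.
Lemma~\ref{lem:sandwich}, applied to $E_A$, now gives $A\subseteq M_C(E_A)=C_b^w$.

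\medskip
(b) $\Rightarrow$ (a) By Lemma~\ref{lem:sandwich}, $E_A=C_0^w$, $M_C(A)=C_b^w$ and $w\asymp w_A$, so we may take $w=w_A$. Let $K$ be any constant with
$\|a\|_A\le K\|a\|_w$ on $E_A$. Given $a_1,\dots,a_n\in B_A$ and $k\ge1$, consider the power sum, as in~\cite{K},
\[
b=(a_1^k+\dots+a_n^k)^{1/k}.
\]
Since $t\mapsto t^{1/k}$ is operator monotone, $b\ge a_i$ for all $i$. Also $\|b(P)\|\le n^{1/k}\max_i\|a_i(P)\|$. Hence $\|b\|_w\le n^{1/k}$ and, by
\eqref{eq:trunc},
\[
\|b-b_\eps\|_w\le n^{1/k}\max_i\|a_i-(a_i)_\eps\|_w\longrightarrow0\qquad(\eps\to0).
\]
Thus $b\in C_0^w=E_A$ and $\|b\|_A\le Kn^{1/k}$. As $k$ is arbitrary, $\gamma(A)\le K$. This proves (a) and the optimality of the constant.
\end{proof}

In particular, under the convention \eqref{eq:module}, the norm of $E_A$ is exactly the weighted supremum norm $\|\cdot\|_{w_A}$ if and only if
$\gamma(A)=1$.

\subsection{Algebras with an order unit}

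\noindent
An \emph{order unit} of a subspace $V\subseteq M(C)$ is a positive $u\in V$ such that every self-adjoint element of $V$ is dominated by a
multiple of $u$. Following \cite{KM}, we reserve the term \emph{order unit $C^*$-Segal algebra} for a self-adjoint $A$ with an order unit
$u$ and with $\|a\|_A=\inf\{l>0:-lu\le a\le lu\}$ for self-adjoint $a$. We do not impose \eqref{eq:module} on such a norm.

\begin{theorem}\label{thm:unit}
Let $A$ be a Segal algebra in $C$, let $u\in M_C(A)$ be positive, and put $v=u^{1/2}$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] every self-adjoint element of $E_A$ is dominated by a multiple of $u$;
\item[\rm(b)] $u$ is an order unit of $M_C(A)$;
\item[\rm(c)] $u$ is balanced, and $A=vDv$ for a linear space $D$ with $C\subseteq D\subseteq M(C)$.
\end{enumerate}
In this case $A$ is boundedly directed, $w_A\asymp w_u$, $E_A=vCv=C_0^{w_u}$ and $M_C(A)=vM(C)v=C_b^{w_u}$. On the self-adjoint part of
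$E_A$, the norm of $A$ is equivalent to the order unit norm given by $u$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (c) In the real Banach space of self-adjoint elements of $E_A$, the set $\{a:-u\le a\le u\}$ is closed, convex, symmetric and
absorbing. By Baire's theorem it is a neighbourhood of $0$. So there is $\beta$ with $a\le\beta u$ for all $a\in B_A$.

Let $P\in X$, and let $\xi,\eta$ be unit vectors in the corresponding representation. Choose a unitary $x\in C+\CC1$ with $x(P)\xi=\eta$.
For $a\in B_A$ we have $x^*ax\in B_A$, and hence
\[
\langle a(P)\eta,\eta\rangle=\langle(x^*ax)(P)\xi,\xi\rangle\le\beta\langle u(P)\xi,\xi\rangle.
\]
Taking the supremum over $a$ and $\eta$ gives $w_A(P)^{-1}1\le\beta u(P)$.

On the other hand, $uC\subseteq E_A$, and the closed graph theorem gives $\mu$ with $\|uc\|_A\le\mu\|c\|$. Taking $c=e_\lambda$, we find
$\|u(P)\|\le\mu w_A(P)^{-1}$. Thus $u$ is balanced and $w_u\asymp w_A$. By Lemma~\ref{lem:balanced}(ii) and \eqref{eq:canon},
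\[
vCv=C_0^{w_u}=uC\subseteq E_A\subseteq C_0^{w_A}=C_0^{w_u}.
\]
Lemma~\ref{lem:sandwich} now gives $A\subseteq M_C(E_A)=C_b^{w_u}=vM(C)v$. So (c) holds with $D=\{m\in M(C):vmv\in A\}$.

(c) $\Rightarrow$ (b) By Lemma~\ref{lem:balanced}(ii), $C_0^{w_u}\subseteq A\subseteq C_b^{w_u}$. Condition (b) and all the final assertions follow from
Lemmas~\ref{lem:sandwich} and~\ref{lem:balanced} and Theorem~\ref{thm:directed}.

(b) $\Rightarrow$ (a) is trivial.
\end{proof}

Combining the last two theorems with Proposition~\ref{prop:realize} and Lemma~\ref{lem:balanced}, we obtain the following criterion.

\begin{corollary}
Let $A$ be a Segal algebra in a $\sigma$-unital $C^*$-algebra $C$. Then $M_C(A)$ has an order unit if and only if $A$ is boundedly directed and
$w_A$ is moderate.
\end{corollary}

For an order unit to lie in $C$ itself, a condition on $C$ is needed.

\begin{definition}
We call $C$ \emph{locally unital} if for every $P\in X$ there is $e\in C$ such that $e(Q)=1$ for all $Q$ in a neighbourhood of $P$.
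\end{definition}

By a \emph{Banach subspace} of the corona algebra $M(C)/C$ we mean a linear subspace which admits a complete norm making the inclusion continuous.

\begin{theorem}\label{thm:class}
The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] some Segal algebra in $C$ has an order unit;
\item[\rm(b)] $C$ is $\sigma$-unital and locally unital.
\end{enumerate}
When they hold, the Segal algebras in $C$ with an order unit are classified as follows.
\begin{enumerate}
\item[\rm(i)] The map $w\mapsto C_0^w$ is a bijection from the equivalence classes of proper moderate weights onto the set of their approximate ideals.
\item[\rm(ii)] The order units which occur are exactly the balanced elements of $C$. Fix one, $u$, with $\|u\|\le1$, and put $v=u^{1/2}$. Then
\[
A=vDv\longmapsto Y=D/C
\]
is a bijection from the Segal algebras with order unit $u$, taken up to equivalence of norms, onto the Banach subspaces of $M(C)/C$ containing the identity.
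\item[\rm(iii)] In {\rm(ii)}, $A$ is self-adjoint if and only if $Y$ is. It is an order unit $C^*$-Segal algebra under an equivalent norm if and only if $Y$ is
self-adjoint and closed.
\end{enumerate}
\end{theorem}

The proof rests on a construction of weights. Call a sequence $(V_i)$ of open subsets of $X$ a \emph{chain} if $\overline{V_i}\subseteq V_{i+1}$ for all $i$ and the
sequence either is finite or covers $X$. Its \emph{height function} is the locally finite sum
\[
g=\sum_i\chi_{X\setminus V_i},
\]
which is upper semicontinuous. The boundaries of the $V_i$ are pairwise disjoint, so every point has a neighbourhood on which $g$ varies by at most $1$.

\begin{lemma}\label{lem:exhaust}
Let $C$ be $\sigma$-unital and locally unital. Then:
\begin{enumerate}
\item[\rm(i)] for every compact $K\subseteq X$, the closure $\overline K$ is compact, and some positive contraction in $C$ equals $1$ on $K$;
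\item[\rm(ii)] $X$ is covered by a chain $(U_j)_{j\ge1}$ of sets with compact closure;
\item[\rm(iii)] there is a proper moderate weight $w_0$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cover $K$ by finitely many open sets on which elements $c_1,\dots,c_n\in C$, respectively, equal $1$. Put $c=1-\prod_i(1-c_i)$ and
$e=\min\{1,c^*c\}$. Then $e\in C$, and $\{P:e(P)=1\}$ is a closed set containing $K$. It lies in the compact set $\{P:\|e(P)\|\ge1\}$.

(ii) If $c\in C$ is strictly positive, the open sets $\{P:\|c(P)\|>1/j\}$ cover $X$. They have compact closures by (i), so a subsequence is a chain.

(iii) Take $w_0=\exp g$, where $g$ is the height function of $(U_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Step 1. \emph{Necessity.} Let $u$ be an order unit of $A$. By Theorem~\ref{thm:unit}, $u$ is balanced, with constant $\kappa$ say, and
$E_A=C_0^{w_u}=uC$. As $u\in C$ and $uC$ is dense, $C$ is $\sigma$-unital. For $\delta>0$, the element $\min\{1,\kappa u/\delta\}$ of $C$ equals $1$ on
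the open set $\{P:\|u(P)\|>\delta\}$. These sets cover $X$, so $C$ is locally unital. The weight $w_u$ is moderate, and it is proper because $u\in C$.

\smallskip
Step 2. \emph{Proof of {\rm(ii)}.} Let $u\in C$ be balanced with $\|u\|\le1$, and put $w=w_u$. If $A$ has order unit $u$, then $A=vDv$ by
Theorem~\ref{thm:unit}. By Lemma~\ref{lem:balanced}(ii), $D$ is unique and contains $1$. The norm $d\mapsto\|vdv\|_A$ makes $D$ a Banach space. It is continuously
embedded in $M(C)$, because the inclusion $A\to C_b^w$ is continuous. Hence $C$ is closed in $D$, and $D/C$ is a Banach subspace of $M(C)/C$.

Conversely, let $(Y,\|\cdot\|_Y)$ be a Banach subspace containing the identity, and let $D$ be its preimage in $M(C)$. Give $A=vDv\subseteq C$ the complete norm
\begin{equation}\label{eq:newnorm}
\|vdv\|_A=\max\{\|d\|,\|d+C\|_Y\}.
\end{equation}
This norm dominates the $C^*$-norm. It is submultiplicative, since $(vdv)(vd'v)=v(dud')v$ and $dud'\in C$. As $C_0^w\subseteq A\subseteq C_b^w$,
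\eqref{eq:absorb} shows that $A$ is a dense ideal of $C$. Finally, $u\in A$ is an order unit by Lemma~\ref{lem:balanced}(iii).

\smallskip
Step 3. \emph{Proof of {\rm(iii)}.} The first assertion is clear. If $Y$ is self-adjoint and closed, use the $C^*$-norm on $Y$ in \eqref{eq:newnorm}. Then
$\|vdv\|_A=\|d\|$, which is the order unit norm on self-adjoint elements by Lemma~\ref{lem:balanced}(iii). Conversely, suppose that $A$ is self-adjoint and that its self-adjoint
part is complete in the order unit norm. Then the self-adjoint part of $D$ is closed in $M(C)$, and hence $D$ and $Y$ are closed.

\smallskip
Step 4. \emph{Sufficiency and proof of {\rm(i)}.} Assume (b). Let $w$ be any proper moderate weight; one exists by Lemma~\ref{lem:exhaust}(iii).
Proposition~\ref{prop:realize} gives a balanced $u\in M(C)$ with $w_u\asymp w$. For $t>0$, Lemma~\ref{lem:exhaust}(i) gives a positive contraction $e\in C$
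equal to $1$ on $\{w_u\le t\}$, and then $\|u-eu\|\le1/t$. Thus $u\in C$. By Step~2 with $Y=M(C)/C$, the space $C_b^w$ is a Segal algebra in $C$ with an order unit.
Its approximate ideal is $C_0^w$. This proves (a), and (i) follows from Step~1 and Lemma~\ref{lem:sandwich}.
\end{proof}

\begin{example}
Neither of the two additional hypotheses in \cite[Theorem~3.12]{KM} is automatic. Take $C=c_0$ and $u=(1/n)_n$. If $Y$ is spanned by the classes of $1$
and $(i^n)_n$, then $A$ has an order unit and is not self-adjoint. Next, let $p_1,p_2,\dots$ be non-zero orthogonal projections in $\ell_\infty/c_0$, and put
$Y=\CC1+\{\sum_k\alpha_kp_k:\alpha\in\ell_1\}$. Then $A$ is self-adjoint and has an order unit, but it has no equivalent order unit norm.
\end{example}

\subsection{Central weights}

\noindent
A \emph{weighted $C^*$-algebra} in the sense of \cite{KM} is a self-adjoint Segal algebra $A$ with a positive isometric $C$-bimodule map $A\to M(C)$.
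By \cite[Theorem~3.19]{KM}, it satisfies $E_A=zC$ for a positive central $z\in M(C)$. We now determine when every order unit $C^*$-Segal algebra in $C$ is of this kind.

Following Somerset~\cite{S}, write $P\sim Q$ if $P$ and $Q$ have no disjoint neighbourhoods. This makes $X$ a graph, with path distance
$d\colon X\times X\to[0,\infty]$. Below, \emph{components} and \emph{diameters} refer to this graph. Continuous real functions are constant on components.

\begin{theorem}\label{thm:central}
Let $C$ be $\sigma$-unital and locally unital. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $M_C(A)$ has a central order unit whenever $A$ is a Segal algebra in $C$ with an order unit;
\item[\rm(b)] every order unit $C^*$-Segal algebra in $C$ is a weighted $C^*$-algebra under an equivalent norm;
\item[\rm(c)] every proper moderate weight is equivalent to a continuous weight;
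\item[\rm(d)] for some $n$, the union of all components of diameter greater than $n$ is contained in a compact set.
\end{enumerate}
\end{theorem}

For $F\subseteq X$, let $F^n$ be the set of points at distance at most $n$ from $F$. The following lemma carries over to our setting the separation
technique which Somerset used for compact $X$ in his work on inner derivations~\cite{S}. We fix a chain $(U_j)$ as in Lemma~\ref{lem:exhaust}(ii).

\begin{lemma}\label{lem:separate}
Let $C$ be $\sigma$-unital and locally unital, let $F,G\subseteq X$ be closed, and let $n\ge1$. Then:
\begin{enumerate}
\item[\rm(i)] $F^n$ is closed, and it is compact if $F$ is;
\item[\rm(ii)] if $F^n\cap G=\emptyset$, there is a chain $V_1,\dots,V_n$ with $F\subseteq V_1$ and $\overline{V_n}\cap G=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat $n=1$. Let $Q\notin F^1$, and choose $j$ with $Q\in U_j$. By compactness of $F\cap\overline{U_j}$, there are disjoint open sets
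$V\ni Q$ and $W\supseteq F\cap\overline{U_j}$. Then $V\cap U_j$ and $W\cup(X\setminus\overline{U_j})$ are disjoint open neighbourhoods of $Q$ and $F$. The first of
them misses $F^1$, so $F^1$ is closed. If $F$ is compact, it lies in some $U_k$, and then $F^1\subseteq\overline{U_k}$.

(ii) Let first $n=1$. By the proof of (i), each point of $G$ has an open neighbourhood whose closure misses $F$, and vice versa. Both sets are
$\sigma$-compact. So there are countable open covers $(O_i)$ of $F$ and $(W_i)$ of $G$ with $\overline{O_i}\cap G=\emptyset=\overline{W_i}\cap F$. The open sets
\[
V_1=\bigcup_i\Bigl(O_i\setminus\bigcup_{j\le i}\overline{W_j}\Bigr)\qquad\text{and}\qquad\bigcup_i\Bigl(W_i\setminus\bigcup_{j\le i}\overline{O_j}\Bigr)
\]
are disjoint and contain $F$ and $G$, respectively.

For $n>1$, apply this case to $F$ and $G^{n-1}$. We obtain an open $V_1\supseteq F$ with $(\overline{V_1})^{n-1}\cap G=\emptyset$, and induction finishes the proof.
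\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
(a) $\Rightarrow$ (b) Let $A$ be an order unit $C^*$-Segal algebra, and let $z$ be a central order unit of $M_C(A)$ with $\|z\|\le1$. By
Theorem~\ref{thm:unit}, $M_C(A)=C_b^{w_z}=zM(C)$. By Theorem~\ref{thm:class}(iii), $A$ is closed in this space, so $\|\cdot\|_{w_z}$ is an equivalent algebra norm on $A$.
For this norm, $zm\mapsto m$ is a positive isometric bimodule map.

\smallskip
(b) $\Rightarrow$ (c) Let $w$ be proper and moderate. By Theorem~\ref{thm:class}, condition (b) applies to $C_b^w$. Hence $C_0^w=zC$ for a positive central $z$.
The scalars $z(P)$ are non-zero, by density, and depend continuously on $P$. So $z$ is balanced and $w_z$ is continuous. Since $C_0^w=zC=C_0^{w_z}$, we have
$w\asymp w_z$.

\smallskip
(c) $\Rightarrow$ (d) Suppose that (d) fails. We choose points $P_j,Q_j$ and functions $g_j$ recursively. At stage $j$, put $N=2^j$ and let $K_j$ be a closed compact set
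containing $U_j$ and $Q_1,\dots,Q_{j-1}$. As $K_j^{N+1}$ is compact, there is $P_j\notin K_j^{N+1}$ whose component has diameter greater than $2N+4$.
Choose $Q_j$ in this component with $d(P_j,Q_j)>N+2$.

The closure of a point $P$ is contained in $\{P\}^1$. Therefore the closed sets $F=K_j\cup\overline{\{Q_j\}}$ and $G=\overline{\{P_j\}}$ satisfy
$F^N\cap G=\emptyset$. Let $g_j$ be the height function of the chain given by Lemma~\ref{lem:separate}(ii). Then
\[
0\le g_j\le2^j,\qquad g_j(P_j)=2^j,\qquad g_j=0\ \text{ on }\ U_j\cup\{Q_1,\dots,Q_j\}.
\]

Put $f=\sup_jg_j$. Locally this is a maximum of finitely many height functions. So $f$ is upper semicontinuous, and every point has a neighbourhood on which $f$ varies by
at most $1$. With $w_0$ as in Lemma~\ref{lem:exhaust}, both $w_0$ and $w_0\exp f$ are thus proper moderate weights. By (c), $f$ differs from a continuous function by a bounded one.
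Since $P_j$ and $Q_j$ lie in the same component, $f(P_j)-f(Q_j)$ is bounded. But $f(P_j)\ge2^j$ and $f(Q_j)\le2^{j-1}$, a contradiction.

\smallskip
(d) $\Rightarrow$ (a) Let $L_0$ be a non-empty closed compact set containing all components of diameter greater than $n$. Then $L=L_0^n$ is closed, compact and a union of
components. Let $q\colon X\to Z$ be the quotient map which collapses $L$ to one point and each component outside $L$ to a point of its own.

For closed $F\subseteq X$, the set $q^{-1}(q(F))$ is $F^n$ or $F^n\cup L$. Hence $q$ is a closed map. The preimages of two disjoint closed subsets of $Z$ are
disjoint closed unions of components. By Lemma~\ref{lem:separate}(ii) they have disjoint open neighbourhoods $V$ and $W$. The open sets $Z\setminus q(X\setminus V)$ and
$Z\setminus q(X\setminus W)$ then separate the given sets. So $Z$ is normal.

Now let $A$ have an order unit. Then $M_C(A)=C_b^w$ for a moderate weight $w\ge1$, with constant $K$ say. If $P\sim Q$, then $w(P)\le K^2w(Q)$. Also $w$ is
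bounded on $L$. So there is $r\ge1$ such that $w(P)\le r\,w(Q)$ whenever $q(P)=q(Q)$.

Carry out the construction of Proposition~\ref{prop:realize} with $R>\max\{rK,2\}$. For each $j$, the sets $F_j$ and $G_j$ in \eqref{eq:FG} then have disjoint closed images in $Z$.
By Urysohn's lemma and the Dauns--Hofmann theorem, every $z_j$ can be chosen central. The resulting $u$ is central and balanced, with $w_u\asymp w$.
By Lemma~\ref{lem:balanced}, it is an order unit of $C_b^w$.
\end{proof}

Our last example uses the familiar device of linking fibres in a row; compare \cite{S}.

\begin{example}
Let $p$ be a projection of infinite rank and corank on a Hilbert space $H$. Let $C$ consist of the norm null sequences $x=(x_n)$ in $B(H)$ for which there are scalars
$\lambda_n(x)$ such that
\[
x_n-\lambda_n(x)p-\lambda_{n+1}(x)(1-p)\quad\text{is compact}\qquad(n\ge1).
\]
This is an extension of $c_0$ by the null sequences of compact operators. Its primitive ideals are $P_n=\{x:x_n=0\}$ and $Q_n=\ker\lambda_n$.
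Every neighbourhood of $Q_n$ or of $Q_{n+1}$ contains $P_n$. So $X$ is a single component, and the centre of $M(C)$ is $\CC1$. Consequently, the only weighted
$C^*$-algebra in $C$ is $C$ itself.

Nevertheless, let $(t_n)$ be a null sequence of positive numbers with $\sup_n|\log(t_{n+1}/t_n)|<\infty$. Then
\[
u=\bigl(t_np+t_{n+1}(1-p)\bigr)_n
\]
is a balanced element of $C$, and $uM(C)$ is a Segal algebra with an order unit. Compact subsets of $X$ are finite, since the sets $\{P:\|u(P)\|>\delta\}$ are.
Conversely, therefore, a proper moderate weight $w$ gives such a sequence $t_n=1/w(Q_n)$, and $w\asymp w_u$.

By Theorem~\ref{thm:class}, the approximate ideals of Segal algebras in $C$ with an order unit correspond exactly to these sequences, two sequences being identified when their
ratio is bounded above and away from zero. The choices $t_n=n^{-\alpha}$, $\alpha>0$, give a continuum of distinct order unit $C^*$-Segal algebras, none of which can be renormed as a weighted
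$C^*$-algebra.
\end{example}

\end{document}
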